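\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[The recollement theorem for dualizing $k$-varieties]{A short proof of the recollement theorem for dualizing $k$-varieties}
\author{Claude}
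\date{Autonomous unpublished manuscript}

\begin{abstract}
Ogawa proved that a functorially finite subcategory of a dualizing $k$-variety induces a recollement of categories of finitely presented modules. We give a short self-contained proof. Approximations attach four morphisms to each finitely presented module. By Yoneda's lemma, the four adjoint functors are the cokernels of the first two and the kernels of the last two. No duality for the subcategory or for the ideal quotient is needed.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A recollement \cite{BBD} describes a category as glued from a subcategory and the corresponding quotient. For abelian categories, the model case is the triple $(\mod A/A\varepsilon A,\ \mod A,\ \mod\varepsilon A\varepsilon)$ attached to an idempotent $\varepsilon$ of a finite dimensional algebra $A$, see \cite{Psa}. Ogawa \cite[Thm.~2.3]{Oga} extended this example to the dualizing $k$-varieties of Auslander and Reiten \cite{AR}. The purpose of this note is to give a simpler proof of his result.

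\begin{thm}[Theorem \ref{thm:main}]
If $\B$ is a functorially finite subcategory of a dualizing $k$-variety $\A$, then the six canonical functors between $\Mod(\A/[\B])$, $\Mod\A$ and $\Mod\B$ restrict to a recollement
$$\xymatrix@C=1.2cm{\mod(\A/[\B])\ar[r]|-{e}
&\mod\A\ar[r]|-{q}\ar@/^1.2pc/[l]^-{e_\rho}\ar@/_1.2pc/[l]_-{e_\lambda}
&\mod\B .\ar@/^1.2pc/[l]^-{q_\rho}\ar@/_1.2pc/[l]_-{q_\lambda}}$$
\end{thm}

The difficulty lies in the right adjoints, which have no formal reason to preserve finitely presented modules. The proof in \cite{Oga} first constructs the recollement of the large module categories by tensor products and Hom functors of bimodules. It then uses that $\B$ is dualizing, which is a theorem of Auslander and Smal\o, and shows that $\A/[\B]$ is dualizing. Next it restricts the left adjoints over the opposite categories and transports them through these dualities. Finally it compares the transported functors with the original right adjoints by a computation on injective modules. This is the only proof of the full statement that we know of; the later account \cite[Thm.~3.11]{LOS} quotes it. Its treatment of $e$ can be shortened by \cite[Rem.~2.3]{Psa}, but that result takes both adjoints of $q$ as given.

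We replace these steps by one construction inside $\mod\A$. For $X\in\mod\A$, approximating twice on each side gives morphisms
$$\A(-,b_1)\xrightarrow{f}\A(-,b_0)\xrightarrow{g}X\xrightarrow{g'}D\A(c_0,-)\xrightarrow{f'}D\A(c_1,-)$$
with $b_i,c_i\in\B$, and Yoneda's lemma shows that
$$q_\lambda qX\cong\Cok f,\qquad e_\lambda X\cong\Cok g,\qquad e_\rho X\cong\Ker g',\qquad q_\rho qX\cong\Ker f'.$$
These modules are finitely presented because $\mod\A$ is closed under kernels and cokernels. Their universal properties hold against arbitrary modules, so no comparison of adjoints remains to be made.

Section 1 contains the definitions and the standard facts that we use, and Section 2 the proof. In Section 3 the dualities for $\B$ and $\A/[\B]$, which are ingredients of the earlier proof, come out as consequences.

The individual tools are classical. Iterated approximation, and the description of $\mod\B$ by restrictions, come from the proof of the Auslander--Smal\o\ theorem \cite[Thm.~2.3]{AS}, \cite[Prop.~1.2]{Iya}; see also \cite[Lem.~2.4]{Oga}. The description of $\mod(\A/[\B])$ which we reprove is \cite[Lem.~2.6(i)]{Oga}. The closest model for our formulas is the study, over an artin algebra, of the modules presented by a given projective or copresented by the corresponding injective, due to Auslander \cite{Aus} and Auslander, Platzeck and Todorov \cite{APT}. Adjoints in related recollements are also computed from presentations by Asadollahi, Hafezi and Keshavarz \cite{AHK} and by Dean and Russell \cite{DR}. Our contribution is to observe that the approximation sequences, if kept in $\mod\A$ rather than restricted to $\B$, already give all four adjoints in Ogawa's theorem.

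\subsection*{Notation and convention}
We work over a field $k$ and write $D=\Hom_k(-,k)$. All categories and functors are additive and $k$-linear. The category $\A$ is essentially small, and $\B$ is a full additive subcategory of it. The morphisms factoring through an object of $\B$ form an ideal $[\B]$ of $\A$. Statement numbers in \cite{Oga} refer to the arXiv version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Everything in this section is well known. We include the short arguments for completeness.

\subsection{Dualizing $k$-varieties}
Let $\Mod\A$ be the abelian category of \textit{$\A$-modules}, that is, of functors $\A^{\op}\to\Mod k$. For $a\in\A$ put
$$P_a:=\A(-,a)\qquad\text{and}\qquad I_a:=D\A(a,-).$$
For every $\A$-module $Z$, Yoneda's lemma and its dual form give bijections
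\begin{equation}\label{yoneda}
\begin{aligned}
\Hom_\A(P_a,Z)&\xrightarrow{\sim}Z(a),&\qquad\varphi&\mapsto\varphi_a(1_a),\\
\Hom_\A(Z,I_a)&\xrightarrow{\sim}DZ(a),&\qquad\varphi&\mapsto\bigl(z\mapsto\varphi_a(z)(1_a)\bigr).
\end{aligned}
\end{equation}
The inverse of the second one sends $\xi$ to the morphism given by $\varphi_x(z)(u)=\xi(Z(u)z)$ for $z\in Z(x)$ and $u\in\A(a,x)$.

The cokernels of morphisms $P_{a_1}\to P_{a_0}$ are called \textit{finitely presented}. They form a full subcategory $\mod\A$ of $\Mod\A$.

\begin{definition}[\cite{AR,AS}]
(i) We call $\A$ a \textit{dualizing $k$-variety} if it is Krull--Schmidt, its morphism spaces are finite dimensional, and $D$ restricts to a duality between $\mod\A$ and $\mod(\A^{\op})$.

(ii) A \textit{right $\B$-approximation} of $a\in\A$ is a morphism $b\to a$ with $b\in\B$ through which every morphism from an object of $\B$ to $a$ factors. A \textit{left $\B$-approximation} is a right $\B^{\op}$-approximation in $\A^{\op}$. We call $\B$ \textit{functorially finite} if every object of $\A$ has both.
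\end{definition}

Being dualizing and being functorially finite both pass to the opposite categories.

\begin{lemma}\label{lem:closed}
If $\A$ is a dualizing $k$-variety, then $\mod\A$ contains every $I_a$ and is closed under kernels and cokernels in $\Mod\A$.
\end{lemma}
\begin{proof}
The module $I_a$ is the dual of a representable module. Let $u:X\to Y$ be a morphism in $\mod\A$, with $Y=\Cok(P_{a_1}\to P_{a_0})$. Choose an epimorphism $P_a\to X$ and lift its composite with $u$ to $P_{a_0}$. Then $\Cok u\cong\Cok(P_{a_1}\oplus P_a\to P_{a_0})$ is finitely presented. The same holds over $\A^{\op}$, so $\Ker u\cong D\Cok(Du)$ is finitely presented too.
\end{proof}

\subsection{Recollements of abelian categories}
\begin{definition}[see \cite{Psa}]
Functors $\M'\xrightarrow{e}\M\xrightarrow{q}\M''$ between abelian categories form a \textit{recollement} if
\begin{itemize}
\item[(R1)] they have left adjoints $e_\lambda,q_\lambda$ and right adjoints $e_\rho,q_\rho$;
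\item[(R2)] each of $e$, $q_\lambda$ and $q_\rho$ is fully faithful;
\item[(R3)] the essential image of $e$ is $\Ker q:=\{X\in\M\mid qX=0\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:serre}
In a recollement, $q$ induces an equivalence $\M/\Ker q\simeq\M''$.
\end{lemma}
\begin{proof}
By (R1) the functor $q$ is exact, so $q=\bar q\pi$, where $\pi$ is the Serre quotient functor. By (R2) the unit $\id\to qq_\lambda=\bar q\pi q_\lambda$ is invertible. Hence the counit $q_\lambda q\to\id$ is inverted by $q$, and therefore by $\pi$. This gives $\pi q_\lambda\bar q\pi\cong\pi$, and so $\pi q_\lambda\bar q\cong\id$ because $\pi$ is a localization.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recollements arising from approximations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $q:\Mod\A\to\Mod\B$ be the restriction functor, which is exact. An $\A$-module annihilates $[\B]$ precisely when it vanishes on $\B$. We may therefore identify
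$$\Mod(\A/[\B])=\{Z\in\Mod\A\mid qZ=0\},$$
and we write $e$ for the inclusion of this full subcategory. We denote the left and right adjoints of $e$ and $q$ by $e_\lambda,q_\lambda$ and $e_\rho,q_\rho$. They are the usual Kan extensions, but we use only their universal properties; see also Remark \ref{rem:big}.

\begin{theorem}[Ogawa]\label{thm:main}
Suppose that $\A$ is a dualizing $k$-variety and that $\B$ is functorially finite in $\A$. Then the six functors above restrict to a recollement of abelian categories
$$\xymatrix@C=1.2cm{\mod(\A/[\B])\ar[r]|-{e}
&\mod\A\ar[r]|-{q}\ar@/^1.2pc/[l]^-{e_\rho}\ar@/_1.2pc/[l]_-{e_\lambda}
&\mod\B .\ar@/^1.2pc/[l]^-{q_\rho}\ar@/_1.2pc/[l]_-{q_\lambda}}$$
Consequently $q$ induces an equivalence $\dfrac{\mod\A}{\mod(\A/[\B])}\simeq\mod\B$.
\end{theorem}

We keep these hypotheses from now on. The proof rests on the following construction.

\begin{lemma}\label{lem:key}
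For each $X\in\mod\A$ there are complexes
$$P_{b_1}\xrightarrow{f}P_{b_0}\xrightarrow{g}X\to0
\qquad\text{and}\qquad
0\to X\xrightarrow{g'}I_{c_0}\xrightarrow{f'}I_{c_1}$$
with $b_i,c_i\in\B$ whose restrictions to $\B$ are exact.
\end{lemma}
\begin{proof}
Choose an epimorphism $P_a\to X$ and a right $\B$-approximation $b_0\to a$. The composite $g:P_{b_0}\to P_a\to X$ is surjective on $\B$. The same construction for $\Ker g$, which lies in $\mod\A$ by Lemma \ref{lem:closed}, gives $f$. To obtain the second complex, form the first one for $DX\in\mod(\A^{\op})$ and apply $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) \textit{The four adjoints.} Let $X\in\mod\A$. We claim that, in the notation of Lemma \ref{lem:key},
\begin{equation}\label{four}
q_\lambda qX\cong\Cok f,\quad e_\lambda X\cong\Cok g,\quad e_\rho X\cong\Ker g',\quad q_\rho qX\cong\Ker f'.
\end{equation}
Let $Z$ be an arbitrary $\A$-module. For $b\in\B$ we have $qP_b=\B(-,b)$ and $qI_b=D\B(b,-)$. Comparing \eqref{yoneda} over $\A$ and over $\B$, we see that the restriction maps
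$$\Hom_\A(L,Z)\to\Hom_\B(qL,qZ),\qquad\Hom_\A(Z,R)\to\Hom_\B(qZ,qR)$$
are bijective for $L=P_b$ and $R=I_b$. Since $q$ is exact and $\Hom$ is left exact, they are also bijective for $L=\Cok f$ and $R=\Ker f'$. For these two modules Lemma \ref{lem:key} gives isomorphisms $qX\cong qL$ and $qR\cong qX$. Thus $L$ and $R$ have the universal properties of $q_\lambda qX$ and $q_\rho qX$, with these isomorphisms as the unit and the counit at $qX$.

The modules $\Cok g$ and $\Ker g'$ vanish on $\B$. If $Z$ does too, then $\Hom_\A(P_{b_0},Z)=0=\Hom_\A(Z,I_{c_0})$ by \eqref{yoneda}. So every morphism $X\to Z$ factors uniquely through $\Cok g$, and every morphism $Z\to X$ factors uniquely through $\Ker g'$. This proves \eqref{four}.

\smallskip
(ii) \textit{The outer categories.} We claim that
\begin{align}
\mod\B&=\{Y\in\Mod\B\mid Y\cong qX\text{ for some }X\in\mod\A\},\label{right}\\
\mod(\A/[\B])&=\{X\in\mod\A\mid qX=0\}.\label{left}
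\end{align}
For $X\in\mod\A$, the morphism $qf$ presents $qX$. Conversely, for a morphism $u$ in $\B$, the module $\Cok\B(-,u)$ is the restriction of $\Cok\A(-,u)$. This gives \eqref{right}.

If $b\to a$ is a right $\B$-approximation, then $(\A/[\B])(-,a)=\Cok(P_b\to P_a)$ lies in $\mod\A$. Taking cokernels gives the inclusion $\subseteq$ in \eqref{left}. Conversely, let $P_{a_1}\to P_{a_0}\to X\to0$ be exact with $qX=0$. Then $P_{a_0}\to X$ annihilates $[\B](-,a_0)$, so reducing both $P_{a_i}$ modulo $[\B]$ gives a presentation of $X$ over $\A/[\B]$.

\smallskip
(iii) \textit{Conclusion.} The four modules in \eqref{four} lie in $\mod\A$ by Lemma \ref{lem:closed}. By \eqref{right} and \eqref{left}, all six functors therefore restrict, and (R1) and (R3) hold. By (i) and \eqref{right}, the unit $\id\to qq_\lambda$ and the counit $qq_\rho\to\id$ are invertible on $\mod\B$. Since $e$ is a full inclusion, (R2) holds.

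The outer categories are abelian because they are closed under kernels and cokernels. For $\mod(\A/[\B])$ this is clear from \eqref{left}. For $\mod\B$ it follows from \eqref{right}, since each morphism $v$ of $\mod\B$ is isomorphic to the restriction of the morphism $q_\lambda v$ of $\mod\A$. The last assertion of the theorem is now Lemma \ref{lem:serre}.
\end{proof}

\begin{remark}\label{rem:big}
The same argument proves that the adjoints exist on the large module categories. For arbitrary $X\in\Mod\A$, take for $g$ the sum of all morphisms $P_b\to X$, and for $g'$ the product of all morphisms $X\to I_b$, where $b$ runs over a skeleton of $\B$. Repeat this for $\Ker g$ and $\Cok g'$. The resulting complexes are exact on $\B$ by \eqref{yoneda}, and step (i) applies because $q$ preserves sums and products. Moreover, every $\B$-module has a presentation by sums of representable modules, and hence is of the form $qX$.
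\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to the dualities on the outer terms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We finish by recovering the two known results on which the earlier proof depends, namely \cite[Thm.~2.3]{AS} in the form \cite[Prop.~1.2]{Iya}, and \cite[Lem.~2.6(ii)]{Oga}. Neither was used above. Their deduction from \eqref{right} and \eqref{left} is the usual one.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, the category $\A/[\B]$ is a dualizing $k$-variety. So is $\B$, provided that it is closed under direct summands.
\end{corollary}
\begin{proof}
Both categories inherit finite dimensional morphism spaces and the Krull--Schmidt property from $\A$. The functor $D$ commutes with restriction. Hence \eqref{right} and \eqref{left}, applied to $\A$ and to $\A^{\op}$, show that $D$ preserves finitely presented modules over $\B$, over $\A/[\B]$ and over their opposites. On these modules $DD\cong\id$.
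\end{proof}

\end{document}
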